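# Under G.C.H. almost free abelian groups can be made rigid below the first inaccessible cardinal

Claude

*Autonomous unpublished manuscript*

## §1 Introduction

Corner [2] showed in 1963 that every countable ring with reduced, torsion-free additive group is the endomorphism ring of an abelian group. Much of the later work on this theorem asks how close to free the group can be chosen.

All groups in this paper are abelian. A group $G$ is *$\lambda$-free* if its subgroups of cardinality $<\lambda$ are free. It is *strongly $\lambda$-free* if, in addition, each such subgroup lies in a subgroup $H$ with $|H|<\lambda$ and $G/H$ $\lambda$-free. We call $G$ *almost free* if it is $|G|$-free, *rigid* if $\operatorname{End}G=\mathbb Z$, and *Whitehead* if $\operatorname{Ext}(G,\mathbb Z)=0$.

In the constructible universe the question was answered by Dugas and Göbel [6].

*Assume $V=L$. If $\lambda$ is regular, uncountable and not weakly compact, then every ring of cardinality $<\lambda$ with free additive group is the endomorphism ring of a strongly $\lambda$-free group of cardinality $\lambda$.*

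In $L$ these are exactly the cardinals which carry a non-free almost free group. So in $L$ rigid almost free groups exist wherever they could.

Göbel and Shelah [10] asked how little set theory is needed for such results. Martin's axiom excludes them at $\aleph_2$ if the continuum is larger. From G.C.H. they obtained a realization theorem for countable rings at each $\aleph_n$. They sketched a proof at $\aleph_{\omega+1}$ and indicated an extension to the cardinals $\aleph_{\omega k+n}$. They stop at $\aleph_{\omega^2+1}$, because Magidor and Shelah [13] have a model of G.C.H. in which all almost free groups of that cardinality are free.

Non-free almost free groups reappear in larger cardinalities, however, and the list of these cardinalities depends on the universe. The natural problem is therefore the following question of Göbel, see [17, 0.10].

*Assume G.C.H. Can there be a cardinal which carries non-free almost free groups, all of them Whitehead?*

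Shelah [17] showed that this is consistent at an inaccessible cardinal. Whether the least such cardinal can be accessible is Problem F4 of Eklof and Mekler [7]. In [19] Shelah ruled out an accessible cardinal under the additional assumption that no smaller cardinal carries a non-free Whitehead group, and recorded the general problem as open. We show that there is no such cardinal below the first inaccessible, and that the full realization theorem holds there.

**Theorem 7.2** (G.C.H.): *Let $\lambda$ be an uncountable cardinal such that no cardinal $\le\lambda$ is inaccessible. The following are equivalent.*

(a) *Some $\lambda$-free group of cardinality $\lambda$ is not free.*

(b) *Some $\lambda$-free group of cardinality $\lambda$ is not a Whitehead group.*

(c) *Some strongly $\lambda$-free group $G$ of cardinality $\lambda$ satisfies $\operatorname{Hom}(G,\mathbb Z)=0$.*

(d) *For every ring $A$ with free additive group and $|A|\le\lambda$ there are strongly $\lambda$-free groups $G^J$ $(J\subseteq\lambda)$ of cardinality $\lambda$ such that $\operatorname{End}G^J\cong A$ and $\operatorname{Hom}(G^J,G^K)=0$ for $J\ne K$.*

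Thus, if there are no inaccessible cardinals, G.C.H. answers Göbel's question negatively at every cardinal. By [17] the restriction on $\lambda$ cannot be dropped. We do not treat accessible cardinals which lie above an inaccessible one.

Together with [13], the theorem gives rigid almost free groups at $\aleph_{\omega_1+1}$ and cofinally below the first fixed point of the aleph function (Corollary 7.3). This may be compared with what is known when the cardinality of the group is not prescribed. In ZFC there are $\aleph_n$-free groups with prescribed endomorphism rings [8]. There are also $\aleph_{\omega_1\cdot n}$-free groups with trivial dual, and consistently no $\aleph_{\omega_1\cdot\omega}$-free ones [20]. A recent realization theorem [1] gives $\mu^+$-free groups for certain singular $\mu$ at which G.C.H. fails.

The difficulty is that G.C.H. does not exclude non-free Whitehead groups, not even at $\aleph_1$. A given almost free group may be assembled from such pieces, and then no prediction at $\lambda$ helps. We rebuild the pieces at all smaller cardinals. The induction in §5 is arranged so that free parts of an old piece correspond to free parts of the new one. Hence the new piece can replace the old one inside any larger construction. Freeness of the resulting groups is proved in §3, and the predictions are supplied in §4. In §6 we obtain one test group for each prime, and in §7 we combine these groups to realize rings.

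Several tools come from earlier work. The systems of §2 are a variant of Shelah's $\lambda$-systems [16]; prediction along $\lambda$-systems was studied in [14]. The finite sequences of models in §3 follow a method of Davies [4]. Lemma 4.1 adapts arguments of Gregory [11] and Shelah [18]. The use of vectors on which all predicted homomorphisms vanish comes from [18] and [19]. Marking subspaces by primes, as in §7, is a classical device going back to Corner and Fuchs.

## §2 Critical families and the notion of a system

We fix the following hypothesis for the rest of the paper.

**(2.1)** *$\lambda$ is an uncountable cardinal, no cardinal $\le\lambda$ is inaccessible, and $2^\mu=\mu^+$ for all infinite $\mu<\lambda$.*

Every regular uncountable $\kappa\le\lambda$ is then a successor, and we write $\kappa^-$ for its predecessor. Rings are associative with $1\neq0$. A *$\lambda$-filtration* of a group is a continuous ascending chain of length $\lambda$ of subgroups of cardinality $<\lambda$ which exhausts the group.

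A *transversal* of an indexed family of countable sets is an injective choice function. A family without a transversal is *critical* if it is countable or all its subfamilies of smaller cardinality have transversals. We use two theorems of Shelah, see also [7, Chapters IV and VII].

**Theorem 2.2:** (i) [16] *If there is a non-free $\lambda$-free group of cardinality $\lambda$, then there is a critical family of cardinality $\lambda$.*

(ii) [15] *The cardinality of an uncountable critical family is regular.*

**Definition 2.3:** Let $\lambda\ge\lambda_0>\dots>\lambda_{n-1}$, where the $\lambda_l$ are regular and uncountable. A *system of type* $\langle\lambda_0,\dots,\lambda_{n-1}\rangle$ is a non-empty set $\Lambda\subseteq\lambda_0\times\dots\times\lambda_{n-1}$ together with sequences $x^l_\zeta\in{}^\omega\lambda_l$ for $\zeta\in\Lambda$ and $l<n$. For $n=0$ we get the *trivial* system $\{\langle\rangle\}$.

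Let $\zeta^{(l)}$ be $\zeta$ with the entry $\zeta(l)$ deleted. The *labels of $\zeta$ of level $l$* are the triples

$$g^l_{\zeta,k}=\bigl(l,\ \zeta^{(l)},\ x^l_\zeta{\restriction}(k+1)\bigr)\qquad(k<\omega).$$

A set $W\subseteq\Lambda$ is *thin* if there is a countable-to-one function which assigns to each $\zeta\in W$ one of its labels. Such a function is a *witness* for $W$.

We write $\eta\tau$ for concatenation and $W_\eta=\{\tau:\eta\tau\in W\}$ for the *fibre* of $W$ over $\eta$. If $\eta$ has length $l$, a non-empty fibre $\Lambda_\eta$ is a system of type $\langle\lambda_l,\dots,\lambda_{n-1}\rangle$, with $x^j_\tau=x^{l+j}_{\eta\tau}$. The labels of $\tau$ in $\Lambda_\eta$ correspond to the labels of $\eta\tau$ of level $\ge l$, and the latter determine $\eta$.

The following facts are immediate. Subsets and finite unions of thin sets are thin. In the trivial system only $\emptyset$ is thin, and in any other system all countable sets are thin. Moreover:

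**(2.4)** *If $n\ge1$ and each fibre $W_\epsilon$ $(\epsilon<\lambda_0)$ is thin in $\Lambda_\epsilon$, then $W$ has a witness using only labels of positive level.*

**Definition 2.5:** A system $\Lambda$ is *almost free* if the following hold for all $l<n$ and all $\eta$ of length $l$.

(F1) Every subset of $\Lambda_\eta$ of cardinality $<\lambda_l$ is thin in $\Lambda_\eta$.

(F2) If $\epsilon<\epsilon'<\lambda_l$, then $\{\tau\in\Lambda_{\eta\epsilon}\cap\Lambda_{\eta\epsilon'}:x^l_{\eta\epsilon\tau}=x^l_{\eta\epsilon'\tau}\}$ is thin in $\Lambda_{\eta\epsilon'}$.

For non-trivial $\Lambda$ put $E(\Lambda)=\{\epsilon<\lambda_0:\Lambda_\epsilon\ne\emptyset\}$. We call $\Lambda$ *cofinal* if each $\epsilon\in E(\Lambda)$ is a limit ordinal and satisfies:

(C1) $x^0_{\epsilon\tau}\in{}^\omega\epsilon$ for all $\tau\in\Lambda_\epsilon$.

(C2) For each $\xi<\epsilon$ the set $\{\tau\in\Lambda_\epsilon:x^0_{\epsilon\tau}\in{}^\omega\xi\}$ is thin in $\Lambda_\epsilon$.

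A cofinal system satisfies (F2) for $\eta=\langle\rangle$: apply (C1) to $\epsilon$, and (C2) to $\epsilon'$ with $\xi=\epsilon$.

Next we attach groups to a system. Let $V_\kappa$ be the free group with basis $\kappa^-$. An element of $V_\kappa$ is *primitive* if it belongs to some basis. A *choice of vectors* for $\Lambda$ is a family of primitive elements $v^l_{\zeta,k}\in V_{\lambda_l}$. For each label $g$ of level $l$ let $B_g$ be a copy of $V_{\lambda_l}$, and let $b^l_{\zeta,k}$ be the copy of $v^l_{\zeta,k}$ in $B_{g^l_{\zeta,k}}$.

Fix a prime $p$ and a choice of vectors. Let $\operatorname{lab}W$ be the set of labels of members of $W\subseteq\Lambda$, and let $\Delta$ be any set of labels. We define $Y(W,\Delta)$ to be the group generated by

$$B(W,\Delta)=\bigoplus\{B_g:g\in\operatorname{lab}W\setminus\Delta\}$$

and elements $y_{\zeta,k}$ $(\zeta\in W,\ k<\omega)$, subject to the relations

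$$p\,y_{\zeta,k+1}=y_{\zeta,k}+\sum\{b^l_{\zeta,k}:l<n,\ g^l_{\zeta,k}\notin\Delta\}.\tag{2.6}$$

This group is the ascending union of the free groups $B(W,\Delta)\oplus\bigoplus_{\zeta\in W}\mathbb Zy_{\zeta,m}$ $(m<\omega)$. In particular it is torsion-free. If $W'\subseteq W$, then $Y(W',\Delta)$ is a subgroup of $Y(W,\Delta)$ and

$$Y(W,\Delta)/Y(W',\Delta)\cong Y(W\setminus W',\ \Delta\cup\operatorname{lab}W').\tag{2.7}$$

Hence this subgroup is pure.

## §3 A Freeness-Proposition

A witness of thinness does not order the relations (2.6), so it does not directly yield a basis. The next result closes this gap. Let $\Gamma_\xi$ be the set of labels $(0,\tau,u)$ with $u\in{}^{<\omega}\xi$. Note that $\Gamma_0=\emptyset$.

**The Freeness-Proposition 3.1:** *Let $\Lambda$ be a non-trivial almost free system with a choice of vectors, and let $\xi<\lambda_0$. If $W\subseteq\Lambda$ has a witness $t$ with no value in $\Gamma_\xi$, then $Y(W,\Gamma_\xi)$ is free.*

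**Proof.** By a *model* we mean an elementary submodel of $(H(\chi),\in,<^*)$, where $\chi$ is large and $<^*$ is a well-ordering. A countable element of a model is a subset of it. Therefore:

$(*)$ *If a model contains a countable-to-one function and its value at $\tau$, then it contains $\tau$.*

Call a sequence $(W_0,N_0,\dots,W_{r-1},N_{r-1},W_r)$ with $r\ge0$ *admissible* if $W_0\subseteq W$ and the following hold for all $j<r$.

(1) $N_j$ is a model which has the system, $t$, and $W_0,\dots,W_j$ as elements.

(2) $\lambda_l\subseteq N_j$ whenever $\lambda_l<|W_j|$.

(3) $W_{j+1}\subseteq W_j\setminus N_j$ and $|W_{j+1}|<|W_j|$.

We show by induction on $|W_r|$ that $Y(W_r,\Delta)$ is free for every admissible sequence and every set of labels $\Delta\subseteq\Gamma_\xi\cup\bigcup_{j<r}N_j$. The proposition is the case $r=0$, $W_0=W$.

Suppose first that $W_r$ is uncountable. Choose a continuous ascending chain of models $M_\alpha$ of cardinality $<|W_r|$ whose union includes $W_r$, such that $M_0$ satisfies (1) and (2) for $j=r$. The group $Y(W_r\cap M_0,\Delta)$ is free by induction. By (2.7) the successive quotients of the chain $Y(W_r\cap M_\alpha,\Delta)$ are

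$$Y\bigl((W_r\cap M_{\alpha+1})\setminus M_\alpha,\ \Delta\cup\operatorname{lab}(W_r\cap M_\alpha)\bigr).$$

We have $\operatorname{lab}(W_r\cap M_\alpha)\subseteq M_\alpha$. So these quotients are free by induction, applied with $N_r=M_\alpha$. Hence $Y(W_r,\Delta)$ is free.

Now let $W_r$ be countable and $\zeta\in W_r$. Say that $N_j$ *covers* level $l$ of $\zeta$ if it contains all labels of $\zeta$ of that level. A model containing a label also contains the shorter labels of the same level. So if no $N_j$ covers level $l$, then $g^l_{\zeta,k}\notin\bigcup_jN_j$ for all large $k$.

No $N_j$ contains $\zeta$, so by $(*)$ none contains $t(\zeta)$. Thus $\zeta$ has an uncovered level. Let $l(\zeta)$ be the largest one. If $l(\zeta)=0$, then $t(\zeta)$ has level $0$, and neither it nor any longer label lies in $\Gamma_\xi$. In all cases we get

$$g^{l(\zeta)}_{\zeta,k}\notin\Delta\quad\text{for all large }k.\tag{i}$$

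*Claim 1. If $m>l(\zeta)$ and $N_j$ covers level $m$ of $\zeta$, then $|W_j|=\lambda_m$.*

For each $m>l(\zeta)$ let $j(m)$ be any index such that $N_{j(m)}$ covers level $m$. This model contains $\zeta^{(m)}$ but not $\zeta$, so it does not contain $\zeta(m)$. By (2) we have $|W_{j(m)}|\le\lambda_m$.

Fix $m>l(\zeta)$. Put $j=\min\{j(m'):m'\ge m\}$ and write $\zeta=\eta\tau$ with $\eta$ of length $m$. Suppose that $|W_j|<\lambda_m$. Then $(W_j)_\eta$ is thin in $\Lambda_\eta$ by (F1). Let $t'$ be its $<^*$-least witness. Each $N_{j(m')}$ with $m'\ge m$ contains $\eta$ and $W_j$, hence $t'$. The label $t'(\tau)$ corresponds to a label of $\zeta$ of some level $m'\ge m$, so it lies in $N_{j(m')}$. By $(*)$ this model contains $\tau$ and therefore $\zeta$, a contradiction.

So if $j=j(m')$ with $m'\ge m$, then $\lambda_m\le|W_j|\le\lambda_{m'}$. This forces $m'=m$ and proves the claim.

*Claim 2. If $\zeta\ne\zeta'$ are in $W_r$ and $l(\zeta)=l(\zeta')=l$, then they have only finitely many common labels of level $l$.*

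Otherwise we may write $\zeta=\eta\epsilon\tau$ and $\zeta'=\eta\epsilon'\tau$, with $\eta$ of length $l$, $\epsilon<\epsilon'$ and $x^l_\zeta=x^l_{\zeta'}$. Then $\tau$ belongs to the thin set in (F2). Let $t'$ be the $<^*$-least witness for this set. The label $t'(\tau)$ corresponds to a label of $\zeta'$ of some level $m>l$.

The cardinals $|W_j|$ are distinct. By Claim 1, one and the same $N_j$ covers level $m$ of both $\zeta$ and $\zeta'$. This model contains $\eta$, $\epsilon$ and $\epsilon'$, hence $t'$. It also contains $t'(\tau)$. By $(*)$ it contains $\tau$ and therefore $\zeta'$, a contradiction. Claim 2 follows.

Let $F\subseteq W_r$ be finite, and list it so that $l(\zeta)$ does not decrease. Suppose $\zeta'$ precedes $\zeta$ and shares infinitely many labels of level $l(\zeta)$ with it. Then it shares all of them, so this level of $\zeta'$ is uncovered. Hence $l(\zeta')=l(\zeta)$, contrary to Claim 2.

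By (i) and (2.7), the group $Y(F,\Delta)$ thus has a finite chain with quotients $Y(\{\zeta\},\Delta')$, where $g^{l(\zeta)}_{\zeta,k}\notin\Delta'$ for all $k\ge k_0$, say. Such a quotient is free. Indeed, the relations (2.6) with $k<k_0$ eliminate $y_{\zeta,0},\dots,y_{\zeta,k_0-1}$. The relation with index $k\ge k_0$ eliminates the basis element $b^{l(\zeta)}_{\zeta,k}$ of a summand $B_g$ which occurs in no other relation.

So $Y(F,\Delta)$ is free, and $Y(W_r,\Delta)$ is the union of an ascending sequence of pure free subgroups. Such a union is free by Hill's theorem [12]. ∎

Let $\lambda$ be regular and $0\notin E\subseteq\lambda$. We call a group $Y$ *$E$-free* if it has a $\lambda$-filtration $\{Y_\xi\}$ with $Y_0=0$ such that $Y/Y_\xi$ is $\lambda$-free for all $\xi\notin E$. An $E$-free group is in particular $\lambda$-free.

**Corollary 3.2:** *If $\Lambda$ is almost free and cofinal and $\lambda_0=\lambda$, then $Y(\Lambda,\emptyset)$ is $E(\Lambda)$-free.*

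**Proof.** Let $Y_\xi$ be generated by $Y(\{\zeta:\zeta(0)<\xi\},\emptyset)$ and the $B_g$ with $g\in\Gamma_\xi$. These subgroups form a $\lambda$-filtration of $Y=Y(\Lambda,\emptyset)$. Labels of positive level determine $\zeta(0)$, so (C1) gives

$$Y/Y_\xi\cong Y(\{\zeta:\zeta(0)\ge\xi\},\Gamma_\xi).$$

Let $\xi\notin E(\Lambda)$. A subgroup of this quotient of cardinality $<\lambda$ lies in some $Y(W,\Gamma_\xi)$, where $|W|<\lambda$ and $\zeta(0)>\xi$ for all $\zeta\in W$. By (3.1) it suffices to find a witness for $W$ which avoids $\Gamma_\xi$.

On $W'=\{\zeta\in W:x^0_\zeta\in{}^\omega\xi\}$ use (C2) and (2.4). On $W\setminus W'$ take a witness given by (F1), and replace each value of level $0$ by a longer label outside $\Gamma_\xi$. The function remains countable-to-one, since a label has only finitely many shortenings. ∎

## §4 The prediction principles

Under G.C.H. the diamond principle may fail on a stationary set of ordinals of cofinality $\operatorname{cf}\mu$ in $\mu^+$, see [17], [18]. For singular $\mu$ we predict a small set of possible values instead. For regular $\mu$ we pass the prediction on to the fibres.

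**Lemma 4.1:** *Let $\kappa=\mu^+\le\lambda$, and let $E\subseteq\kappa$ be a stationary set of limit ordinals of the same cofinality $\theta<\mu$. There are sets $D_{\epsilon,u}\subseteq\kappa$ $(\epsilon\in E,\ u\in{}^{<\omega}\epsilon)$ with $\aleph_0^{|D_{\epsilon,u}|}<\mu$ and the following property. For every $H:{}^{<\omega}\kappa\to\kappa$ there is $\epsilon\in E$ such that $H(u)\in D_{\epsilon,u}$ for all $u\in{}^{<\omega}\epsilon$.*

**Proof.** If $\mu$ is regular, let $\mathcal D$ consist of the singletons in $\mu$. If $\mu$ is singular, let $\mathcal D$ be a cofinal set of $\operatorname{cf}\mu$ ordinals below $\mu$. In both cases $\bigcup\mathcal D=\mu$. By (2.1) we have $\aleph_0^{|d|}<\mu$ for all $d\in\mathcal D$, and $\Phi={}^\theta\mathcal D$ has cardinality $\le\mu$.

Since $\kappa^\mu=\kappa$, we can list as $K_\gamma$ $(\gamma<\kappa)$ all functions $\Phi\times{}^{<\omega}\xi\to\kappa$ with $\xi<\kappa$. For $\epsilon\in E$ fix an increasing cofinal map $\sigma_\epsilon:\theta\to\epsilon$ and a surjection $e_\epsilon:\mu\to\epsilon$. Given $\varphi\in\Phi$ and $u\in{}^{<\omega}\epsilon$, let $j$ be least with $u\in{}^{<\omega}\sigma_\epsilon(j)$ and put

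$$D^\varphi_{\epsilon,u}=\{K_{e_\epsilon(\alpha)}(\varphi,u):\alpha\in\varphi(j)\},$$

ignoring undefined values. We claim that one of these families works.

Otherwise choose a counterexample $H_\varphi$ for each $\varphi$, and put $K(\varphi,u)=H_\varphi(u)$. There is $\epsilon\in E$ such that each restriction $K{\restriction}(\Phi\times{}^{<\omega}\xi)$ with $\xi<\epsilon$ equals some $K_\gamma$ with $\gamma<\epsilon$. For $j<\theta$ choose $\alpha_j<\mu$ such that $K_{e_\epsilon(\alpha_j)}$ is the restriction for $\xi=\sigma_\epsilon(j)$. Take $\varphi\in\Phi$ with $\alpha_j\in\varphi(j)$ for all $j$. Then $H_\varphi(u)\in D^\varphi_{\epsilon,u}$ for all $u\in{}^{<\omega}\epsilon$, a contradiction. ∎

Put $V_\kappa^*=\operatorname{Hom}(V_\kappa,\mathbb Q)$. An *assignment* $h$ for a system gives to each label $g$ of level $l$ an element $h_g\in V_{\lambda_l}^*$.

**Definition 4.2:** A system $\Lambda$ with $\lambda_0=\kappa$ is *predicting* if for every set $\mathcal C$ of at most $\kappa$ functions $\Lambda\to V_\kappa^*$ there is a choice of vectors with the following property. For every $H:{}^{<\omega}\kappa\to\mathcal C$ and every assignment $h$ there is $\zeta\in\Lambda$ such that

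$$H\bigl(x^0_\zeta{\restriction}(k+1)\bigr)(\zeta)\bigl(v^0_{\zeta,k}\bigr)+\sum_{1\le l<n}h_{g^l_{\zeta,k}}\bigl(v^l_{\zeta,k}\bigr)=0\qquad\text{for all }k<\omega .$$

The trivial system is also called predicting.

Let $\mathcal C_0(\Lambda)$ be the set of functions $\Lambda\to V_\kappa^*$ whose value at $\zeta$ depends only on $\zeta^{(0)}$. It has cardinality at most $2^{\kappa^-}=\kappa$. An assignment $h$ and a sequence $u\in{}^{<\omega}\kappa$ define an element $h^u\in\mathcal C_0(\Lambda)$ by $h^u(\zeta)=h_{(0,\zeta^{(0)},u)}$, read as $0$ if this triple is not a label. Taking $\mathcal C=\mathcal C_0(\Lambda)$ and $H(u)=h^u$ we obtain:

**(4.3)** *A predicting system has a choice of vectors such that for every assignment $h$ there is $\zeta$ with $\sum_{l<n}h_{g^l_{\zeta,k}}(v^l_{\zeta,k})=0$ for all $k$.*

For the trivial system the sum is empty. Definition 4.2 asks for more than (4.3) because of Case 2 in the next proposition.

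**Proposition 4.4:** *Let $\Lambda$ be a system with $\lambda_0=\kappa=\mu^+$. Suppose that $E=E(\Lambda)$ is stationary and all fibres $\Lambda_\epsilon$ $(\epsilon\in E)$ are predicting. Then $\Lambda$ is predicting in each of the following cases.*

1. *$\Lambda$ is cofinal, and all members of $E$ have the same cofinality $\theta<\mu$.*
2. *$\lambda_1=\mu$, and there are maps $\sigma_\epsilon:\mu\to\epsilon$ such that $x^0_{\epsilon\tau}=\sigma_\epsilon\circ x^1_{\epsilon\tau}$ for all $\epsilon\tau\in\Lambda$.*

**Proof.** Write $\mathcal C=\{f_\gamma:\gamma<\kappa\}$. Any $H:{}^{<\omega}\kappa\to\mathcal C$ has the form $H(u)=f_{\bar H(u)}$ with $\bar H:{}^{<\omega}\kappa\to\kappa$.

*Case 1.* Choose the vectors of positive level by applying (4.3) to each fibre. Let the sets $D_{\epsilon,u}$ be as in (4.1). For $\zeta=\epsilon\tau$ and $k<\omega$ put $u=x^0_\zeta{\restriction}(k+1)$. The functionals $f_\gamma(\zeta)$ with $\gamma\in D_{\epsilon,u}$ map $V_\kappa$ into $\mathbb Q^{D_{\epsilon,u}}$, a group of cardinality $<\mu=|V_\kappa|$. Their common kernel is therefore non-zero. It is pure, so it contains a primitive element, which we take as $v^0_{\zeta,k}$.

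Given $H$ and $h$, apply (4.1) to $\bar H$ to get $\epsilon$. The first term in (4.2) then vanishes for all $\zeta=\epsilon\tau$ and all $k$. By (4.3) for $\Lambda_\epsilon$, the remaining sum vanishes for some $\tau$ and all $k$.

*Case 2.* Note that $V_\mu$ is a direct summand of $V_\kappa$. For $\epsilon\in E$ let $\mathcal C_\epsilon$ consist of the functions

$$\tau\longmapsto f_\gamma(\epsilon\tau){\restriction}V_\mu+f(\tau)\qquad(\gamma<\epsilon,\ f\in\mathcal C_0(\Lambda_\epsilon))$$

from $\Lambda_\epsilon$ to $V_\mu^*$. There are at most $\mu$ of them. Applying (4.2) to $\Lambda_\epsilon$ and $\mathcal C_\epsilon$ gives the vectors $v^l_{\epsilon\tau,k}$ for $l\ge1$. Put $v^0_{\epsilon\tau,k}=v^1_{\epsilon\tau,k}$.

Given $H$ and $h$, choose $\epsilon\in E$ such that $\bar H$ maps ${}^{<\omega}\epsilon$ into $\epsilon$. Let $h'$ be the assignment which $h$ induces on $\Lambda_\epsilon$. Define $H':{}^{<\omega}\mu\to\mathcal C_\epsilon$ by

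$$H'(u)(\tau)=H(\sigma_\epsilon\circ u)(\epsilon\tau){\restriction}V_\mu+(h')^u(\tau).$$

Some $\tau\in\Lambda_\epsilon$ satisfies the equations (4.2) for $H'$ and $h'$. These are exactly the required equations for $\zeta=\epsilon\tau$. ∎

## §5 A Step-Lemma and the construction of predicting systems

We now turn an arbitrary critical family into a predicting system. Condition (1) below is what allows the system to replace the family at the next step of the induction.

**The Step-Lemma 5.1:** *Let $\langle s_a:a\in I\rangle$ be a critical family and $\kappa=|I|\le\lambda$. There are an almost free, predicting system $\Lambda$ and countable sets $\pi(\zeta)\subseteq I$ $(\zeta\in\Lambda)$ with the following properties.*

(1) *If $w\subseteq I$ and $\langle s_a:a\in w\rangle$ has a transversal, then $\Lambda[w]=\{\zeta:\pi(\zeta)\subseteq w\}$ is thin.*

(2) *$\Lambda$ is trivial if $I$ is countable. Otherwise $\lambda_0=\kappa$.*

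(3) *If $\kappa\ge\aleph_2$, then $\Lambda$ is cofinal, and $E(\Lambda)$ is a stationary set of ordinals of one cofinality.*

**Proof.** We use induction on $\kappa$. If $I$ is countable, take the trivial system and $\pi(\langle\rangle)=I$. Otherwise $\kappa=\mu^+$ by (2.2)(ii), and we may assume that $I=\kappa$ and $s_a\subseteq\kappa$ for all $a$.

Observe that (1) implies (F1) for $\eta=\langle\rangle$. For if $|W|<\kappa$, then $w=\bigcup_{\zeta\in W}\pi(\zeta)$ has cardinality $<\kappa$, so it has a transversal and $W\subseteq\Lambda[w]$. Hence a cofinal system with almost free fibres is almost free as soon as it satisfies (1).

**The case $\kappa=\aleph_1$.** Let $\Lambda=\omega_1$, choose distinct $x^0_i\in{}^\omega2$, and put $\pi(i)=i+1$. This system is almost free. A set $w$ as in (1) omits some $a$, so $\Lambda[w]$ is countable and thin.

Given $\mathcal C$, use the continuum hypothesis to list all functions ${}^{<\omega}2\to\mathcal C$ as $H_i$ $(i<\omega_1)$. Choose a primitive $v^0_{i,k}$ in the kernel of $H_i(x^0_i{\restriction}(k+1))(i)$. This shows that $\Lambda$ is predicting.

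**The case $\kappa=\aleph_2$.** Let $E$ be the set of $\epsilon<\omega_2$ of cofinality $\omega$, and let $\Lambda=E\times\omega_1$, each fibre being the system just constructed. Let $x^0_{\epsilon i}$ be an increasing sequence cofinal in $\epsilon$. Fix surjections $e_\epsilon:\omega_1\to\epsilon$ and put $\pi(\epsilon i)=\{e_\epsilon(j):j\le i\}$. The system is cofinal, and it is predicting by Case 1 of (4.4).

To check (1), pick $a\notin w$. For $\epsilon>a$ the fibre $\Lambda[w]_\epsilon$ is countable, so this part of $\Lambda[w]$ is thin by (2.4). List the members $\epsilon\le a$ of $E$ as $\epsilon_j$, in order type $\le\omega_1$. The set $\{\epsilon_ji:i\le j\}$ has countable fibres, so it is thin. On $\{\epsilon_ji:i>j\}$ any choice of labels of level $0$ is countable-to-one, because such a label determines $i$. Thus (1) holds.

**The case $\kappa\ge\aleph_3$.** For a limit ordinal $\epsilon<\kappa$, call $I'\subseteq\kappa\setminus\epsilon$ an *obstruction at $\epsilon$* if $|I'|<\kappa$ and $\langle s_a\setminus\epsilon:a\in I'\rangle$ has no transversal. Let $S$ be the set of $\epsilon$ at which there is an obstruction.

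The set $S$ is stationary. Otherwise take a club $C$ of limit ordinals, disjoint from $S$, such that $s_a\subseteq\epsilon$ whenever $a<\epsilon\in C$. For consecutive members $\epsilon<\epsilon'$ of $C\cup\{0\}$, the family $\langle s_a\setminus\epsilon:\epsilon\le a<\epsilon'\rangle$ has a transversal with values in $[\epsilon,\epsilon')$. The union of these would be a transversal of the whole family.

For $\epsilon\in S$ let $\beta(\epsilon)\le\epsilon$ be the least $\beta$ such that some obstruction $I'$ at $\epsilon$ satisfies $s_a\cap\epsilon\subseteq\beta$ for all $a\in I'$. Among the obstructions with this bound choose $I_\epsilon$ of least cardinality. The family

$$\mathbf s^\epsilon=\langle s_a\setminus\epsilon:a\in I_\epsilon\rangle$$

is then critical and has cardinality $<\kappa$. Let $\Lambda^\epsilon$ and $\pi^\epsilon$ be given for it by induction.

Intersecting $S$ with a club, we make the sets $I_\epsilon$ pairwise disjoint. There are at most $\mu$ possible types and cofinalities. After shrinking $S$ to a stationary subset, all $\Lambda^\epsilon$ therefore have the same type and all $\epsilon\in S$ have the same cofinality $\theta\le\mu$. By Fodor's lemma we may also assume that one of the following holds.

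(A) $\beta(\epsilon)$ has a constant value $\beta$ on $S$.

(B) $\beta(\epsilon)=\epsilon$ on $S$, and $\theta<\mu$.

(C) $\beta(\epsilon)=\epsilon$ on $S$, and $\theta=\mu$.

*Construction in cases* (A) *and* (B). In case (A) let $E$ be the set of ordinals of cofinality $\omega$ between $\beta$ and $\kappa$. Fix a bijection $\delta\mapsto\epsilon(\delta)$ from $E$ onto $S$, and a countable cofinal set $T_\delta\subseteq\delta$ for each $\delta\in E$. In case (B) let $E=S$, $\epsilon(\delta)=\delta$ and $T_\delta=\{0\}$.

In both cases let $\Lambda$ have the fibres $\Lambda_\delta=\Lambda^{\epsilon(\delta)}$ $(\delta\in E)$, and put $\pi(\delta\tau)=\pi^{\epsilon(\delta)}(\tau)$. Let $x^0_{\delta\tau}$ enumerate, possibly with repetitions, the countable set

$$T_\delta\cup\bigcup\{s_a\cap\epsilon(\delta):a\in\pi(\delta\tau)\}.$$

Condition (C1) is clear. In case (A) the sets in (C2) are empty. In case (B) let $\xi<\delta$ and $w=\{a\in I_\delta:s_a\cap\delta\subseteq\xi\}$. Since $\beta(\delta)=\delta$, the set $w$ is not an obstruction at $\delta$. So $\Lambda^\delta[w]$ is thin by induction, and it includes the set in (C2). Thus $\Lambda$ is cofinal. It is predicting by Case 1 of (4.4).

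To prove (1), let $t$ be a transversal of $\langle s_a:a\in w\rangle$. Put $w_\epsilon=\{a\in w\cap I_\epsilon:t(a)\ge\epsilon\}$. The restriction of $\mathbf s^\epsilon$ to $w_\epsilon$ has a transversal. By induction and (2.4), the set of all $\delta\tau$ with $\pi(\delta\tau)\subseteq w_{\epsilon(\delta)}$ is thin.

For any other $\delta\tau\in\Lambda[w]$ there is $a\in\pi(\delta\tau)$ with $t(a)<\epsilon(\delta)$. Then $t(a)=x^0_{\delta\tau}(k)$ for some $k$, and we assign the label $g^0_{\delta\tau,k}$ to $\delta\tau$. This label determines $\tau$ and $t(a)$. Hence it determines $a$, and also $\delta$, because the sets $I_\epsilon$ are disjoint. The assignment is injective, and (1) follows.

*Construction in case* (C). Here $\mu\ge\aleph_2$ is regular. For $\epsilon\in S$ the set $\bigcup\{s_a\cap\epsilon:a\in I_\epsilon\}$ is cofinal in $\epsilon$, so $|I_\epsilon|=\mu$. By induction $\Lambda^\epsilon$ is cofinal and its type begins with $\mu$.

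Let $\Lambda$ have the fibres $\Lambda_\epsilon=\Lambda^\epsilon$ $(\epsilon\in S)$, and put $\pi(\epsilon\tau)=\pi^\epsilon(\tau)$. Fix increasing cofinal maps $\sigma_\epsilon:\mu\to\epsilon$ and define

$$x^0_{\epsilon\tau}=\sigma_\epsilon\circ x^1_{\epsilon\tau}.$$

This system is predicting by Case 2 of (4.4). For $j<\mu$ let

$$R_{\epsilon,j}=\{\tau\in\Lambda^\epsilon:x^1_{\epsilon\tau}\in{}^\omega j\}.$$

This set is thin in $\Lambda^\epsilon$. Its members with $\tau(0)\le j$ are fewer than $\mu$, so (F1) applies to them. To the others we apply (C2) for $\Lambda^\epsilon$ and (2.4). Each set in (C2) for $\Lambda$ lies in some $R_{\epsilon,j}$, so $\Lambda$ is cofinal.

To prove (1), let $t$ again be a transversal on $w$. Since $t$ is injective, there is a club $C\subseteq\kappa$ with $0\in C$ such that $t(a)<\epsilon\in C$ implies $a<\epsilon$. If $\epsilon\in S\cap C$, then $t$ restricts to a transversal of $\mathbf s^\epsilon$ on $w\cap I_\epsilon$. So $\Lambda[w]_\epsilon$ is thin by induction. By (2.4) it remains to show that $\{\epsilon\tau\in\Lambda:\epsilon\notin C\}$ is thin.

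We first choose $j_\epsilon<\mu$ for $\epsilon\in S\setminus C$ so that the tails $\{\sigma_\epsilon(j):j\ge j_\epsilon\}$ are pairwise disjoint. Let $\gamma<\gamma'$ be consecutive members of $C$, and list $S\cap(\gamma,\gamma')$ in order type $\le\mu$. The ranges of two distinct maps $\sigma_\epsilon$ meet in fewer than $\mu$ points. As $\mu$ is regular, each $\sigma_\epsilon$ has a tail which lies above $\gamma$ and misses the ranges of its predecessors in the list. These tails are as required.

The nodes $\epsilon\tau$ with $\epsilon\notin C$ and $\tau\in R_{\epsilon,j_\epsilon}$ form a thin set by (2.4). For any other node with $\epsilon\notin C$, choose $k$ with $x^1_{\epsilon\tau}(k)\ge j_\epsilon$ and assign the label $g^0_{\epsilon\tau,k}$. This label determines $\tau$, and its last entry lies in the tail belonging to $\epsilon$. So the assignment is injective. This proves (1) and completes the induction. ∎

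## §6 A test group for each prime

Let $\mathbb Z_{(p)}$ be the ring of rationals with denominator prime to $p$. The following groups will play the part which $\mathbb Z[1/p]$ plays in the classical constructions of rigid groups.

**Proposition 6.1:** *Suppose there is a non-free $\lambda$-free group of cardinality $\lambda$. Then $\lambda$ is regular, and there is a set $E\subseteq\lambda\setminus\{0\}$ with stationary complement for which the following holds. For every prime $p$ there are a torsion-free group $X_p$, an element $z\ne0$ of $X_p$ and a free subgroup $L_p$ of rank $\lambda$ such that*

(a) $\mathbb Zz\oplus L_p\subseteq X_p\subseteq(\mathbb Zz\oplus L_p)[1/p]$;

(b) *$Y_p=X_p/\mathbb Zz$ is $E$-free;*

(c) *every homomorphism $X_p\to\mathbb Z_{(p)}$ vanishes at $z$.*

**Proof.** By (2.2) there is a critical family of cardinality $\lambda$, and $\lambda$ is regular.

If $\lambda\ge\aleph_2$, let $\Lambda$ be given by (5.1), with vectors as in (4.3), and put $E=E(\Lambda)$. The complement of $E$ is stationary, since the members of $E$ have a single cofinality.

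If $\lambda=\aleph_1$, we use the weak diamond of Devlin and Shelah [5], see also [7, VI.1]. It holds on $\omega_1$ under the continuum hypothesis, and the sets on which it fails form a normal ideal. So it holds on some set $E$ of limit ordinals with stationary complement. Let $\Lambda=E$, let $x^0_\delta$ be an increasing sequence cofinal in $\delta$, and take any choice of vectors.

In both cases $\Lambda$ is almost free and cofinal. Put $B=B(\Lambda,\emptyset)$ and $b_{\zeta,k}=\sum_{l<n}b^l_{\zeta,k}$. Fix an irrational $p$-adic integer $c=\sum_kc_kp^k$ with $c_k\in\mathbb Z$. For a function $d:\Lambda\to\{0,1\}$, to be specified below, let $X_p$ be generated by $\mathbb Zz\oplus B$ and elements $y_{\zeta,k}$, with the relations

$$p\,y_{\zeta,k+1}=y_{\zeta,k}+b_{\zeta,k}+d(\zeta)c_kz.$$

As in §2 this group is torsion-free, and (a) holds with $L_p=B\oplus\bigoplus_\zeta\mathbb Zy_{\zeta,0}$. Moreover $X_p/\mathbb Zz\cong Y(\Lambda,\emptyset)$, so (b) follows from (3.2).

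Let $h:X_p\to\mathbb Z_{(p)}$ be a homomorphism and put $\Sigma_\zeta(h)=\sum_kp^kh(b_{\zeta,k})$. The relations give the following equation between $p$-adic integers:

$$-h(y_{\zeta,0})=\Sigma_\zeta(h)+d(\zeta)\,c\,h(z).\tag{ii}$$

If $\lambda\ge\aleph_2$, take $d\equiv1$. The restrictions of $h$ to the groups $B_g$ form an assignment, so (4.3) gives $\zeta$ with $\Sigma_\zeta(h)=0$. By (ii) the number $c\,h(z)$ is rational. Hence $h(z)=0$.

If $\lambda=\aleph_1$, then $B$ is filtered by the countable groups $\bigoplus_{g\in\Gamma_\delta}B_g$, and $\Sigma_\delta(h)$ depends only on the restriction of $h$ to the $\delta$-th of them. The weak diamond on $E$ therefore provides $d$ such that for every homomorphism $h:B\to\mathbb Z_{(p)}$ there is $\delta\in E$ with

$$d(\delta)=1\iff\Sigma_\delta(h)\text{ is rational}.$$

Suppose $h$ is defined on all of $X_p$, and take such a $\delta$. If $d(\delta)=0$, then (ii) makes $\Sigma_\delta(h)$ rational, a contradiction. So $d(\delta)=1$ and $\Sigma_\delta(h)$ is rational. Again (ii) gives $h(z)=0$. ∎

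## §7 Almost free groups with prescribed endomorphism ring

For a torsion-free group $M$ write $\mathbb QM=\mathbb Q\otimes M$. Tensor products are over $\mathbb Z$, and modules are left modules. We need the following case of the five submodule theorem of Corner [3]. It holds for every infinite $\lambda$, even with four subspaces, by Göbel and May [9].

*There is a $\mathbb Q$-vector space $V$ of dimension $\lambda$ with five subspaces such that every linear map $V\to V$ leaving these subspaces invariant is a scalar.*

It has the following consequence, which is in the spirit of [3] and [9].

**Lemma 7.1:** *Let $A$ be a ring with free additive group and $|A|\le\lambda$. There are a free $A$-module $F^*$ of rank $\lambda$ and submodules $U^J_i$ $(i<\omega,\ J\subseteq\lambda)$ with the following properties.*

(1) *$U^J_i$ and $F^*/U^J_i$ are free $A$-modules, and $U_0^J=F^*$.*

(2) *Suppose $\varphi:\mathbb QF^*\to\mathbb QF^*$ is $\mathbb Q$-linear and $\varphi(U^J_i)\subseteq\mathbb QU^K_i$ for all $i$. Then $\varphi$ is multiplication by an element of $\mathbb QA$, and $\varphi=0$ if $J\ne K$.*

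**Proof.** Let $e_\alpha$ $(\alpha<\lambda)$ be a basis of $V$. Choose a projection $T$ onto each of the five subspaces. For $m\ge1$ let $Q_{T,m}$ be the coordinate projection onto the span of those $e_\alpha$ for which $m$ is the least positive integer with $mTe_\alpha\in\bigoplus_\beta\mathbb Ze_\beta$. The countably many maps $Q_{T,m}$ and $mTQ_{T,m}$ have integer matrices. A linear map commuting with all of them commutes with each $T$, so it is a scalar.

These matrices define $A$-linear endomorphisms of $M=\bigoplus_\alpha Ae_\alpha$. Let $\psi$ be a $\mathbb Q$-linear endomorphism of $\mathbb QM=\mathbb QA\otimes V$ which commutes with them. With respect to a $\mathbb Q$-basis of $\mathbb QA$, each component $V\to V$ of $\psi$ is a scalar. Hence $\psi=f\otimes1$ for a linear map $f$ of $\mathbb QA$.

We add two more $A$-linear maps. Write $A=\{a_\alpha:\alpha<\lambda\}$ and let $S(ae_\alpha)=aa_\alpha e_\alpha$. Let $P^J$ be the coordinate projection onto $\bigoplus_{\alpha\in J}Ae_\alpha$. If $\psi$ also commutes with $S$, then $f(a_\alpha)=f(1)a_\alpha$ for all $\alpha$, so $\psi$ is multiplication by $f(1)$. If moreover $\psi P^J=P^K\psi$ and $J\ne K$, then $f(1)=0$.

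Now let $F^*=M\oplus M$. Let the $U^J_i$ be $F^*$, the two summands, the diagonal, and the graphs of the integer matrices above, of $S$ and of $P^J$, in an order independent of $J$. Then (1) holds. A map as in (2) has the form $\psi\oplus\psi$ with $\psi$ as just considered. ∎

**Theorem 7.2:** *Assume* (2.1). *Then conditions* (a), (b), (c) *and* (d) *of* §1 *are equivalent.*

**Proof.** (d) $\Rightarrow$ (c). Take $A=\mathbb Z$. A non-zero homomorphism $G^J\to\mathbb Z$ would split off a cyclic summand and give a non-trivial idempotent.

(c) $\Rightarrow$ (b). Choose a free subgroup $H\ne0$ of $G$ with $G/H$ $\lambda$-free, and a basis element $g$ of $H$. Then $G/\mathbb Zg$ is $\lambda$-free of cardinality $\lambda$. The sequence $0\to\mathbb Zg\to G\to G/\mathbb Zg\to0$ does not split.

(b) $\Rightarrow$ (a) is clear.

(a) $\Rightarrow$ (d). Let $E$, $X_p$, $L_p$ and $Y_p$ be as in (6.1). List the primes without repetition as $p_{n,i}$ and $q_{n,i}$ $(n,i<\omega)$, and put $P_n=\{p_{n,i},q_{n,i}:i<\omega\}$.

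*The construction.* Fix $J\subseteq\lambda$. We define free $A$-modules $F_n$ of rank $\lambda$ and $A$-modules $G_n$ with $F_n\subseteq G_n\subseteq\mathbb QF_n$. Start with $F_0=G_0=F^*$.

Given $F_n$, choose an $A$-isomorphism $F^*\to F_n$, and let $U_{n,i}$ be the image of $U^J_i$. For $p\in\{p_{n,i},q_{n,i}\}$ put $U_p=U_{n,i}$. Define

$$F_{n+1}=F_n\oplus\bigoplus_{p\in P_n}U_p\otimes L_p,\qquad W_p=U_p\oplus(U_p\otimes L_p).$$

Identifying $u\otimes z$ with $u\in U_p$, we have $W_p\subseteq U_p\otimes X_p\subseteq W_p[1/p]$ by (6.1)(a). Put

$$G_{n+1}=G_n+\sum_{p\in P_n}U_p\otimes X_p .$$

Finally let $F=\bigcup_nF_n$ and $G^J=G=\bigcup_nG_n$. This is a faithful $A$-module of cardinality $\lambda$.

Since $Y_p$ is torsion-free, $X_p\cap\mathbb Qz=\mathbb Zz$. Reducing modulo $\mathbb QF_n$ we therefore find

$$G_{n+1}\cap\mathbb QF_n=G_n,\qquad G_{n+1}/G_n\cong\bigoplus_{p\in P_n}U_p\otimes Y_p.\tag{iii}$$

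*$G$ is strongly $\lambda$-free.* A direct sum $\bigoplus_{\alpha<\lambda}Q^\alpha$ of $E$-free groups is $E$-free, by the filtration $\bigoplus_{\alpha<\xi}Q^\alpha_\xi$. Put $G_{-1}=0$. By (iii), each $Q_n=G_n/G_{n-1}$ is $E$-free, with a filtration $\{Q_{n,\xi}\}$, say.

The union of a chain of length $\omega$ which starts at $0$ and has $\lambda$-free quotients is $\lambda$-free. Indeed, every subgroup of cardinality $<\lambda$ inherits a chain with free quotients. Hence $G$ is $\lambda$-free.

Let $\{H_\xi\}$ be any $\lambda$-filtration of $G$. For all $\xi$ in some club $C$ and all $n$, the image of $H_\xi\cap G_n$ in $Q_n$ is $Q_{n,\xi}$. For such $\xi$ the chain $(G_n+H_\xi)/H_\xi$ has the quotients $Q_n/Q_{n,\xi}$. So $G/H_\xi$ is $\lambda$-free for all $\xi$ in the unbounded set $C\setminus E$.

*Homomorphisms into $\mathbb Z_{(p)}$.* Let $\rho_p(G)$ be the intersection of the kernels of all homomorphisms $G\to\mathbb Z_{(p)}$. We claim that

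$$U_p\subseteq\rho_p(G)\subseteq\mathbb QW_p.\tag{iv}$$

Let $u\in U_p$ and $h:G\to\mathbb Z_{(p)}$. Then $x\mapsto h(u\otimes x)$ is a homomorphism $X_p\to\mathbb Z_{(p)}$, so $h(u)=0$ by (6.1)(c). This is the first inclusion.

For the second, note that $F/W_p$ is a free group. So any element of $G\setminus\mathbb QW_p$ has non-zero image under some linear map $h:\mathbb QF\to\mathbb Q$ with $h(F)\subseteq\mathbb Z$ and $h(W_p)=0$. This map vanishes on $U_p\otimes X_p$. For $q\ne p$ it sends $U_q\otimes X_q$ into $\mathbb Z[1/q]\subseteq\mathbb Z_{(p)}$. Hence $h(G)\subseteq\mathbb Z_{(p)}$, and (iv) follows.

*Homomorphisms $G^J\to G^K$.* Let $\varphi$ be one, extended to the rational hulls. We mark the objects belonging to $K$ with a dash. Clearly $\varphi(\rho_p(G^J))\subseteq\rho_p(G^K)$ for every $p$. Applying (iv) to $p=p_{n,i}$ and $q=q_{n,i}$ gives

$$\varphi(U_{n,i})\subseteq\mathbb QW'_p\cap\mathbb QW'_q=\mathbb QU'_{n,i}.$$

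As $U_{n,0}=F_n$, the map $\varphi$ sends $\mathbb QF_n$ into $\mathbb QF'_n$, and (7.1) applies to this restriction. If $J\ne K$, then $\varphi$ vanishes on every $F_n$, so $\varphi=0$.

If $J=K$, then $\varphi$ acts on $\mathbb QF_n$ as some $r_n\in\mathbb QA$. Restricting to $F_0$ shows that $r_n=r_0$ for all $n$. By (iii) we have $r_0F_0\subseteq G\cap\mathbb QF_0=F_0$, whence $r_0\in A$. Thus $\operatorname{End}G^J=A$. ∎

We close with two consequences. Magidor and Shelah [13] proved in ZFC that if a regular cardinal $\kappa$ carries a non-free almost free group, then so does $\aleph_{\kappa+1}$. Starting from $\aleph_1$, this gives such groups cofinally below the least cardinal $\aleph_*$ which is a fixed point of the aleph function. No cardinal $\le\aleph_*$ is inaccessible, so (7.2) applies.

**Corollary 7.3** (G.C.H.): *Condition* (d) *holds for $\lambda=\aleph_{\omega_1+1}$ and for cofinally many $\lambda<\aleph_*$. In particular, for every $\kappa<\aleph_*$ there are non-cyclic rigid $\kappa$-free groups.*

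Relative to infinitely many supercompact cardinals, it is consistent that every $\aleph_*$-free group is free [13]. Our last result shows that, under G.C.H. and without inaccessibles, such compactness is the only obstacle to rigidity.

**Corollary 7.4** (G.C.H.): *Suppose there is no inaccessible cardinal, and let $\kappa$ be uncountable. Then either every $\kappa$-free group is free, or there is a non-zero $\kappa$-free group $G$ with $\operatorname{End}G=\mathbb Z$ and $\operatorname{Hom}(G,\mathbb Z)=0$. In particular, if all $\kappa$-free groups are Whitehead groups, then all of them are free.*

**Proof.** Suppose some $\kappa$-free group is not free. A non-free subgroup of least cardinality $\lambda$ is $\lambda$-free, and $\lambda\ge\kappa$. Now apply (7.2). ∎
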